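\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsfonts,amsmath,hyperref}
\usepackage[margin=33mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{DFCT}{Dominating 4-Colour Theorem}
\newtheorem*{DFCP}{Dominating 5-Choosability Problem}

\begin{document}

\title{Towards a Dominating 5-Choosability Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v{S}krekovski (1998) showed that a graph that is not $5$-choosable has a
$K_5$-minor. Gir\~ao et al.~(2026) showed that a graph that is not
$4$-colourable has a $K_5$-model in which each branch set dominates all the
later ones. We prove that a graph that is not $5$-choosable has a $K_5$-model
in which the first branch set dominates the other four. The same conclusion
holds whenever the Alon--Tarsi number exceeds $5$. This extends Thomassen's
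theorem to a class of graphs that excludes no minor and no topological minor.
We obtain full domination for fractionally $3$-colourable graphs, but not in
general.
\end{abstract}

\maketitle

\section{Introduction}

In 1994, Thomassen \cite{Thomassen} showed that planar graphs\footnote{Graphs
are finite and simple. For a set $X$ of vertices, $N(X)$ is the set of
vertices outside $X$ with a neighbour in $X$. We call $X$ \emph{connected} if
it is non-empty and induces a connected subgraph.} are
\emph{$5$-choosable}: if each vertex is given a list of five colours, then a
proper colouring can be chosen from the lists. Four colours per list do not
suffice \cite{Voigt}. \v{S}krekovski \cite{Skrekovski} extended the theorem to
$K_5$-minor-free graphs, and further proofs were given by He, Miao and Shen
\cite{HMS} and by Wood and Linusson \cite{WL}. So a graph that is not
$5$-choosable has a $K_5$-minor. We ask how much more can be required of this
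minor.

A \emph{$K_t$-model} is a sequence $(T_1,\dots,T_t)$ of disjoint connected
sets, every two of which are joined by an edge. Say $T_i$ \emph{dominates}
$T_j$ if $T_j\subseteq N(T_i)$. Following Illingworth and Wood \cite{IW}, the
model is \emph{dominating} if $T_i$ dominates $T_j$ whenever $i<j$. They asked
whether Hadwiger's Conjecture holds for dominating models, and proved that it
does for $t\leq4$. It fails in general \cite{IS}, although average degree
$Ct\log^2t$ forces a dominating $K_t$-model for some constant $C$ \cite{GNTT}.
Gir\~ao et al.~\cite{D4CT} settled the case $t=5$.

\begin{DFCT}
Every graph with no dominating $K_5$-model is $4$-colourable.
\end{DFCT}

To our knowledge, the corresponding strengthening of Thomassen's theorem is
open.

\begin{DFCP}
Is every graph with no dominating $K_5$-model $5$-choosable?
\end{DFCP}

The proofs for $K_5$-minor-free graphs do not carry over, for two reasons:
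\begin{itemize}
\item Contracting an edge can create a dominating model. So one side of a small
  separation cannot simply be replaced by a clique.
\item The $K_5$-minors in those proofs are assembled from paths whose internal
  vertices need not have neighbours in the other branch sets.
\end{itemize}
We do not solve the problem in full, but we overcome both difficulties for the
first branch set. Call a $K_5$-model $(T_1,\dots,T_5)$ \emph{semi-dominating}
if $T_1$ dominates each of $T_2,\dots,T_5$. Thus $G$ has a semi-dominating
$K_5$-model if and only if $G[N(X)]$ has a $K_4$-minor for some connected set
$X$. Since a $K_4$-minor yields a subdivision of $K_4$, we may then take $T_5$
to be a single vertex. Such a model satisfies seven of the ten conditions for
a dominating $K_5$-model.

We work with the graph polynomial $P_G:=\prod_{uv\in E(G)}(x_u-x_v)$, which is
defined up to sign. The \emph{Alon--Tarsi number} of $G$ is the least $k$ such
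that some monomial with non-zero coefficient in $P_G$ has every exponent less
than $k$. A graph with Alon--Tarsi number at most $k$ is $k$-choosable
\cite{AT}. Zhu \cite{Zhu} proved that planar graphs have Alon--Tarsi number at
most $5$, and Abe, Kim and Ozeki \cite{AKO} proved the same for
$K_5$-minor-free graphs. Our main result contains these theorems, and hence
those of Thomassen and \v{S}krekovski.

\begin{theorem}\label{thm:Main}
Every graph with no semi-dominating $K_5$-model has Alon--Tarsi number at most
$5$, and is therefore $5$-choosable.
\end{theorem}

The bound is best possible by \cite{Voigt}. The class in
Theorem~\ref{thm:Main} includes all graphs of maximum degree $3$ and the
$1$-subdivision of every graph, so it excludes no minor and no topological
minor. In related work, Kriesell \cite{Kriesell} found non-separating
subdivisions of $K_4$ in connected graphs of minimum degree at least $4$.
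There the rest of the graph is not required to dominate the subdivision.

For the problem itself, we have the following partial answer.

\begin{theorem}\label{thm:Full}
Let $G$ be a graph with no dominating $K_5$-model. Then $G$ is $6$-choosable.
If $G$ has fractional chromatic number at most $3$, then $G$ is $5$-choosable.
\end{theorem}

\section{Proof of Theorem~\ref{thm:Main}}

Thomassen's induction gives shorter lists to the vertices of the outer face.
Wood and Linusson \cite{WL} replaced the outer face by a set $B$ such that
adding a vertex $\alpha$ with neighbourhood $B$ creates no $K_5$-minor. We use
a weaker condition, which constrains only the neighbourhoods of the connected
sets containing $\alpha$.

\begin{definition}
Let $G$ be a graph and let $B\subseteq V(G)$. A set $Y\subseteq V(G)$, possibly
empty, is \emph{$B$-anchored} if every component of $G[Y]$ meets $B$. For such
a set, let
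\[
  B_Y:=(B\cup N(Y))\setminus Y .
\]
We call $B$ a \emph{boundary} of $G$ if $G[B_Y]$ is $K_4$-minor-free for every
$B$-anchored set $Y$.
\end{definition}

If $G$ has no semi-dominating $K_5$-model and $r\in V(G)$, then $B:=\{r\}$ is a
boundary of $G$. Indeed, each non-empty $B$-anchored set $Y$ is connected and
satisfies $B_Y=N(Y)$.

Part (b) of the next lemma corresponds to the contraction lemma in \cite{WL}.
Contractions of the kind in part (c) are also used in \cite{D4CT}.

\begin{lemma}\label{lem:Operations}
Let $B$ be a boundary of a graph $G$.
\begin{enumerate}
\item[(a)] If $H$ is a subgraph of $G$ and $B'\subseteq B\cap V(H)$, then $B'$
  is a boundary of $H$.
\item[(b)] If $Y$ is $B$-anchored, then $B_Y$ is a boundary of $G-Y$.
\item[(c)] If $R\subseteq B$ is connected, and $G/R$ is obtained by contracting
  $R$ to a vertex $r$, then $B':=(B\setminus R)\cup\{r\}$ is a boundary of
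  $G/R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $X$ is $B'$-anchored in $H$, then $X$ is $B$-anchored in $G$, and
$H[B'_X]$ is a subgraph of $G[B_X]$.

(b) If $X$ is $B_Y$-anchored in $G-Y$, then $X\cup Y$ is $B$-anchored in $G$,
and $(B_Y)_X=B_{X\cup Y}$.

(c) Let $X$ be $B'$-anchored in $G/R$. Its preimage $Y$ in $G$ is
$B$-anchored. The subgraph of $G/R$ induced by $B'_X$ is $G[B_Y]$ if $r\in X$,
and is $G[B_Y]/R$ otherwise. In either case it is $K_4$-minor-free.
\end{proof}

The following lemma is the main new step. It shrinks a connected set until it
lies entirely in the boundary, while retaining up to three attachments.

\begin{lemma}\label{lem:Shrink}
Let $G$ be a graph and let $Z\subseteq B\subseteq V(G)$. Suppose that
$|N(Q)|\geq4$ for every non-empty set $Q\subseteq V(G)\setminus B$. Let
$k\in\{2,3\}$, and let $T$ be the vertex set of a component of $G-Z$ that meets
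$B$ and has at least $k$ neighbours in $Z$. Then there is a $B$-anchored set
$Y\subseteq T$ and a connected set $T'\subseteq T\cap B_Y$ with at least $k$
neighbours in $Z$.
\end{lemma}

\begin{proof}
Consider the pairs $(Y,T')$ in which $Y\subseteq T$ is $B$-anchored and $T'$ is
the vertex set of a component of $G[T\setminus Y]$ with at least $k$ neighbours
in $Z$. One such pair is $(\emptyset,T)$. Choose a pair with $|T'|$ minimum.
Then $T'$ meets $B_Y$, since either $T'=T$ or $T'$ has a neighbour in $Y$.

Suppose that $T'\not\subseteq B_Y$, and let $Q$ be the vertex set of a component
of $G[T'\setminus B_Y]$. Then $Q$ is disjoint from $B$ and has no neighbour in
$Y$. Hence
\[
  N(Q)=D\cup\{v_1,\dots,v_m\},
\]
where $D\subseteq Z$ and $v_1,\dots,v_m$ are distinct vertices of $T'\cap B_Y$.
We have $m\geq1$ because $T'$ is connected and meets $B_Y$, and $|D|+m\geq4$ by
assumption.

Let $T_i$ be the vertex set of the component of $G[T']-v_i$ that contains $Q$.
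The set $Y\cup\{v_i\}$ is $B$-anchored. So by the choice of $(Y,T')$, the set
$T_i$ has fewer than $k$ neighbours in $Z$. In particular, some $z_i\in Z$ has
a neighbour in $U_i:=T'\setminus T_i$ and none in $T_i$. Since $Q\subseteq T_i$,
we have $z_i\notin D$.

Let $j\neq i$. The set $U_i$ is connected and contains the neighbour $v_i$ of
$Q$. It avoids $v_j$, because $v_j\in T_i$. Hence $U_i\subseteq T_j$, and so
$z_i$ has a neighbour in $T_j$. In particular, $z_i\neq z_j$. It follows that
$T_1$ is adjacent to each vertex of $D\cup\{z_2,\dots,z_m\}$, a set of size
$|D|+m-1\geq3\geq k$. This contradiction shows that $T'\subseteq B_Y$.
\end{proof}

Let $f$ be an integer-valued function whose domain includes $V(G)$. Say $G$ is
\emph{$f$-good} if some monomial with non-zero coefficient in $P_G$ has degree
at most $f(v)$ in each variable $x_v$. The graph with no vertices is $f$-good,
and increasing $f$ preserves the property. Part (a) below is standard. Part (b)
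is the polynomial form of Thomassen's reservation of two colours; compare Zhu
\cite{Zhu}.

\begin{lemma}\label{lem:Polynomial}
A graph $G$ is $f$-good in each of the following situations.
\begin{enumerate}
\item[(a)] $V(G)$ is the disjoint union of $V_1$ and $V_2$, the graph $G[V_1]$
  is $f$-good, and $G[V_2]$ is $g$-good, where $g(u):=f(u)-|N(u)\cap V_1|$.
\item[(b)] The neighbourhood of some vertex $v$ is the disjoint union of $U$
  and $W$, where $|W|\leq\min\{1,f(v)\}$, and $G-v$ is $g$-good, where $g:=f-2$
  on $U$ and $g:=f$ elsewhere.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The terms of $P_G$ of greatest total degree in the variables of $V_2$ sum to
\[
  \pm P_{G[V_1]}\,P_{G[V_2]}\prod_{u\in V_2}x_u^{|N(u)\cap V_1|}.
\]
Since $P_{G[V_1]}$ and $P_{G[V_2]}$ have no variable in common, this product
contains the desired monomial.

(b) Since $G-v$ is $g$-good, $f$ is non-negative on $V(G)$. Let $I$ be the
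ideal generated by the monomials $x_u^{f(u)+1}$ with $u\neq v$. Let
$\pi:=\prod_{u\in U}x_u$ and $\sigma:=\sum_{u\in U}\pi/x_u$. The hypothesis on
$G-v$ says that $\pi^2P_{G-v}\notin I$.

Suppose that $G$ is not $f$-good. Then for $0\leq j\leq|W|$, the coefficient of
$x_v^j$ in
\[
  P_G=\pm P_{G-v}\prod_{u\in U\cup W}(x_v-x_u)
\]
lies in $I$. If $W=\emptyset$, this gives $\pi P_{G-v}\in I$. If $W=\{w\}$, it
gives $x_w\pi P_{G-v}\in I$ and $(\pi+x_w\sigma)P_{G-v}\in I$, and we note that
\[
  \pi^2=\pi(\pi+x_w\sigma)-\sigma\cdot x_w\pi .
\]
In both cases $\pi^2P_{G-v}\in I$, which is a contradiction.
\end{proof}

Call a triple $(G,B,A)$ \emph{admissible} if:
\begin{itemize}
\item $B$ is a boundary of $G$,
\item every component of $G$ meets $B$, and
\item $A\subseteq B$ is a clique with $|A|\leq2$.
\end{itemize}
To obtain Theorem~\ref{thm:Main}, apply the next lemma to each component, with
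$B$ a single vertex and $A=\emptyset$, and multiply the resulting monomials.

\begin{lemma}\label{lem:Main}
If $(G,B,A)$ is admissible, then $G-A$ is $f$-good, where
\[
  f(u):=\begin{cases}
    2-|N(u)\cap A| & \text{if } u\in B\setminus A,\\
    4-|N(u)\cap A| & \text{if } u\in V(G)\setminus B.
  \end{cases}
\]
\end{lemma}

\begin{proof}
Suppose that the lemma fails. Among the triples for which it fails, minimise
$|V(G)|$, and subject to this maximise $|A|$. Then $G$ has a vertex, so
$B\neq\emptyset$. Each case below leads to a contradiction, and in each we
assume that the earlier cases do not apply.

\smallskip
\textbf{\boldmath Case 1. $A=\emptyset$:} Let $v\in B$. The lemma holds for the
admissible triple $(G,B,\{v\})$. So $G$ is $f$-good, by
Lemma~\ref{lem:Polynomial}(a) with $V_1=\{v\}$.

\smallskip
\textbf{\boldmath Case 2. $A=B$:} Let $v\in A$. Each component of $G-v$ is a
component of $G$ or contains a neighbour of $v$. Together with
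Lemma~\ref{lem:Operations}(b), this shows that
$(G-v,B_{\{v\}},A\setminus\{v\})$ is admissible. The function belonging to this
triple equals $f-1$ on $N(v)\setminus A$, and equals $f$ elsewhere. Hence $G-A$
is $f$-good.

From here on, $A$ and $B\setminus A$ are non-empty, and so $|B|\geq2$.

\smallskip
\textbf{\boldmath Case 3. Some $v\in B\setminus A$ has at most two neighbours in
$B$, at most one of which is outside $A$:} Let $U:=N(v)\setminus B$ and
$W:=N(v)\cap(B\setminus A)$. Then $|W|\leq\min\{1,f(v)\}$. As in Case~2, the
triple $(G-v,B_{\{v\}},A)$ is admissible. Its function equals $f-2$ on $U$, and
equals $f$ elsewhere. So $G-A$ is $f$-good by Lemma~\ref{lem:Polynomial}(b).

\smallskip
\textbf{\boldmath Case 4. Some non-empty set $Q\subseteq V(G)\setminus B$ has at
most three neighbours:} Take $Q$ maximal, and let $S:=N(Q)$. Every component of
$G-Q$ meets $B$, since otherwise it could be added to $Q$. Thus $(G-Q,B,A)$ is
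admissible, and $G-Q-A$ is $f$-good. By Lemma~\ref{lem:Polynomial}(a), it
remains to show that $G[Q]$ is $g$-good, where $g(u):=4-|N(u)\cap S|$.

Every component of $G$ meets $B$, so every component of $G[Q]$ has a neighbour
in $S$. Let $z$ be a vertex of $S$ at maximum distance from $B$ in $G-Q$. For
each $s\in S$, take a shortest path from $B$ to $s$ in $G-Q$. This path avoids
$z$ unless $s=z$. Let $Y$ consist of all the vertices on these paths other than
$z$. Then $Y$ is $B$-anchored, $Y\cap S=S\setminus\{z\}$, and $z\in B_Y$.

Let $H:=G[Q\cup\{z\}]$ and $B':=\{z\}\cup(Q\cap N(S\setminus\{z\}))$. By parts
(b) and (a) of Lemma~\ref{lem:Operations}, $B'$ is a boundary of $H$. It meets
every component of $H$, so $(H,B',\{z\})$ is admissible. Also $H$ has fewer
vertices than $G$, since $|B|\geq2$. Thus the lemma holds for this triple. Its
function is at most $g$, because $|S\setminus\{z\}|\leq2$. Hence $G[Q]$ is
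$g$-good.

\smallskip
\textbf{\boldmath Case 5. $G[B]$ is a forest:} By Case~3, every vertex of
$B\setminus A$ has at least two neighbours in $B$. So a component of $G[B]$
that meets $B\setminus A$ has at least three vertices, and hence has two
non-adjacent leaves. Both leaves are in $A$, which is impossible since $A$ is a
clique.

From here on, let $Z$ be the vertex set of an induced cycle in $G[B]$.

\smallskip
\textbf{\boldmath Case 6. $B=Z$:} Since $1\leq|A|\leq2$, some vertex of
$Z\setminus A$ has a neighbour in $A$. This vertex satisfies Case~3.

From here on, let $T$ be the vertex set of a component of $G-Z$ that meets $B$,
and let $S:=N(T)\subseteq Z$. Since Case~4 does not apply,
Lemma~\ref{lem:Shrink} is available.

\smallskip
\textbf{\boldmath Case 7. $|S|\geq3$:} Let $Y$ and $T'$ be given by
Lemma~\ref{lem:Shrink} with $k=3$. Then $Z\cup T'\subseteq B_Y$, and the
connected set $T'$ has three neighbours on the cycle $G[Z]$. So $G[B_Y]$ has a
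$K_4$-minor, although $B$ is a boundary.

\smallskip
\textbf{\boldmath Case 8. $|S|\leq2$:} Let $G_1:=G[T\cup S]$ and $G_2:=G-T$.
Both graphs have fewer vertices than $G$, their union is $G$, and
$V(G_1)\cap V(G_2)=S$. Let $B_i:=B\cap V(G_i)$. Since $S\subseteq B$, every
component of $G_i$ meets $B_i$. Let $G_i^+$ be obtained from $G_i$ by making
$S$ a clique.

We claim that $B_i$ is a boundary of $G_i^+$. If $S$ is a clique in $G$, this
is Lemma~\ref{lem:Operations}(a). So let $S=\{v,w\}$ with $vw\notin E(G)$.
Contracting the connected set $Z\setminus\{w\}\subseteq B$ into $v$ gives a
graph containing $G_1^+$. Hence the claim for $i=1$ follows from parts (c) and
(a) of Lemma~\ref{lem:Operations}. For $i=2$, let $Y$ and $T'$ be given by
Lemma~\ref{lem:Shrink} with $k=2$. Then $T'$ is adjacent to both $v$ and $w$.
In $G-Y$, contract the connected set $T'\cup\{v\}\subseteq B_Y$ into $v$. The
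resulting graph contains $G_2^+$, and $B_2\subseteq B_Y$. Hence the claim for
$i=2$ follows from parts (b), (c) and (a) of Lemma~\ref{lem:Operations}.

The clique $A$ lies in $G_i$ for some $i\in\{1,2\}$. Let $j$ be the other
index. Then $(G_i,B_i,A)$ and $(G_j^+,B_j,S)$ are admissible, so the lemma
holds for both. The sets $V_1:=V(G_i)\setminus A$ and $V_2:=V(G_j)\setminus S$
partition $V(G-A)$. The first triple shows that $G[V_1]$ is $f$-good. For each
$u\in V_2$,
\[
  |N(u)\cap S|=|N(u)\cap A|+|N(u)\cap V_1|.
\]
So the second triple shows that $G[V_2]$ is $g$-good, where
$g(u):=f(u)-|N(u)\cap V_1|$. By Lemma~\ref{lem:Polynomial}(a), $G-A$ is
$f$-good.
\end{proof}

\section{Proof of Theorem~\ref{thm:Full}}

Illingworth and Wood \cite{IW} proved that every graph with minimum degree at
least $3$ has a dominating $K_4$-model. This bounds the number of edges by the
well-known argument of Mader \cite{Mader}, which is also used in \cite{IW}.

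\begin{lemma}\label{lem:Edges}
A graph $G$ with $n\geq1$ vertices and no dominating $K_5$-model has fewer than
$3n$ edges.
\end{lemma}

\begin{proof}
We may assume that $G$ is connected. Let $v_1$ be any vertex. Suppose that a
connected set $X_i=\{v_1,\dots,v_i\}$ has been chosen, with $i<n$. The graph
$G[N(X_i)]$ is non-empty. It has no dominating $K_4$-model, since placing $X_i$
before such a model would give a dominating $K_5$-model. Let $v_{i+1}$ be a
vertex of degree at most $2$ in $G[N(X_i)]$.

Consider the edges $v_iv_j$ with $i<j$. For at most $n-1$ of them, $v_i$ is the
first neighbour of $v_j$ in the ordering. For each of the others, $i\geq2$ and
$v_j\in N(X_{i-1})$, and there are at most two such edges for each $i$. So $G$
has at most $3(n-1)$ edges.
\end{proof}

We also need the following case of the main lemma of Kierstead and Rabern
\cite{KR}.

\begin{lemma}[\cite{KR}]\label{lem:Kernel}
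Let $G$ be a non-empty graph with minimum degree at least $4$. Suppose that $G$
has an independent set $I$ with
\[
  \sum_{v\in I}\deg_G(v)\geq\sum_{v\in V(G)}(\deg_G(v)-4).
\]
Then $G$ has a non-empty induced subgraph $H$ that can be coloured from any
lists $L$ with $|L(v)|\geq5-\deg_G(v)+\deg_H(v)$ for each $v\in V(H)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:Full}]
By Lemma~\ref{lem:Edges}, each non-empty subgraph of $G$ has a vertex of degree
at most $5$. So $G$ can be coloured greedily from lists of size $6$.

Suppose that $G$ has fractional chromatic number at most $3$ and cannot be
coloured from some lists of size $5$. Both hypotheses on $G$ pass to subgraphs,
so we may assume that every proper induced subgraph can be coloured from these
lists. Then $G$ has minimum degree at least $5$. Say $G$ has $n$ vertices and
$m$ edges.

A fractional $3$-colouring gives a random independent set that contains each
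vertex with probability at least $\frac13$. So some independent set has degree
sum at least $\frac{2m}{3}$. Since $m<3n$,
\[
  \frac{2m}{3}>2m-4n=\sum_{v\in V(G)}(\deg_G(v)-4).
\]
Let $H$ be given by Lemma~\ref{lem:Kernel}, and colour $G-V(H)$ from its lists.
Each vertex $v$ of $H$ loses at most $\deg_G(v)-\deg_H(v)$ colours from its
list. Hence the colouring extends to $H$, which is a contradiction.
\end{proof}

\end{document}
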